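\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fr}{frac}

\begin{document}
\title[Two energy scales in the Falicov--Kimball chain]{Two energy scales
in the weakly coupled Falicov--Kimball chain: exact Peierls crystals and
macroscopic phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak-coupling picture of the one-dimensional
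Falicov--Kimball model that Freericks and Falicov, and Freericks,
Gruber, and Macris, predicted by perturbation theory in the 1990s. For
electron density $\nu$, ion density $\rho$, and coupling $U\to0$, the
ground-state energy per site is
\[
 -\frac{\sin\pi\nu}{\pi}+U\nu\rho
 -\frac{F_\nu(\rho)+o(1)}{2\pi\sin\pi\nu}\,U^2\log\frac1{|U|},
\]
with an explicit concave function $F_\nu$. If $\nu=p/q$ and $\rho$ is a
corner of $F_\nu$, the ground states on all large rings are exactly the
$q$ translates of one crystal. This covers every multiple of $1/q$
between $\rho_c=0.3710\ldots$ and $1-\rho_c$. If $\nu$ is Diophantine and
$\rho<\rho_c$, every ground state separates into domains of diverging
length, which are either empty or have ion density close to $\rho_c$.
The proofs compare an arbitrary configuration with an explicit gapped
dispersion and complete a square. The retained remainder confines the
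errors to defects and bounds the energy of interfaces from below. At
rational $\nu$, phase separation is established only on lengths much
smaller than $1/|U|$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: origins, predictions, and the two energy scales}
In the Falicov--Kimball model~\cite{FK}, spinless electrons hop on a
lattice and feel a potential $U$ on the sites occupied by classical
ions. Kennedy and Lieb~\cite{KL} proposed it as a model of
crystallization. The ions do not interact directly, so any order among
them is produced by the Fermi sea.

\subsection{From the Peierls argument to phase separation}
Freericks and Falicov~\cite{FF} studied the chain with electron density
$\nu$ and ion density $\rho$. They conjectured that the ions segregate at
strong coupling, except at special densities, and that at weak coupling
they form the periodic pattern with the largest Fourier coefficient at
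twice the Fermi momentum. The second statement is the Peierls mechanism
for a binary alloy. Gruber, Lebowitz, and Macris~\cite{GLM} and Gruber,
Ueltschi, and J\k{e}drzejewski~\cite{GUJ} examined the phase diagram
further, and the latter found molecular phases.

Freericks, Gruber, and Macris~\cite{FGM} then corrected the
weak-coupling conjecture. By nearly degenerate perturbation theory they
computed the $U^2\log|U|$ term for periodic configurations and took its
convex envelope. They concluded that the Peierls crystal is the ground
state when $\rho$ is close enough to $1/2$, and that otherwise it gives
way to a mixture with the empty or the full chain. For long periods the
threshold tends to the solution of
\begin{equation}\label{eq:rhoc}
 \tan\pi\rho_c=2\pi\rho_c,\qquad \rho_c=0.3710\ldots.
\end{equation}

\subsection{What was known rigorously}
At $\nu=\rho=1/2$ the ground state has period two for every
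$U\ne0$~\cite{KL,BS}. There are analogues at half filling for the
Su--Schrieffer--Heeger and static Holstein models~\cite{KL2,LM}. At strong
coupling, Lemberger~\cite{Lem} proved that neutral ground states of the
chain are the most homogeneous configurations. He also proved
segregation, which Freericks, Lieb, and Ueltschi~\cite{FLU} extended to
all dimensions. See~\cite{GM} for a review. The closest weak-coupling
theorem away from half filling that we know concerns the static Holstein
model. Benfatto, Gentile, and Mastropietro~\cite{BGM} construct local
minima there among fields of a prescribed period. To our knowledge, the
predictions of~\cite{FF,FGM} have remained unproved away from the
half-filled case.

\subsection{Why weak coupling is delicate}
Put $L=\log(1/|U|)$. The choice of the local pattern is made at the
energy $U^2L$ per site. How patterns fit together is decided at the
smaller energy $U^2$ per site, over lengths of order $1/|U|$, where
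perturbation theory does not converge. An expansion with an error
$O(U^2)$ per site cannot exclude even a positive density of defects or
interfaces. Exact statements need errors that are attached to the
defects, and not to the volume.

\subsection{A direct comparison proof}
Our strategy resembles Siedentop's analysis of the Cs\'anyi--Arias
functional~\cite{Sie}. He avoids the self-consistent gap by comparing
every competitor with an explicit gapped dispersion. A norm bound
permits completion of the square, and the remainder is kept in order to
absorb the remaining negative term and to control minimizers.

We make an analogous comparison at each imaginary energy $i\omega$. The comparison
dispersion is $(\omega^2+U^2|\widehat w|^2)^{1/2}$, where $\widehat w$ is
the resonant Fourier coefficient of the local pattern. The norm of a
transfer matrix takes the place of the Birman--Schwinger norm. The
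remainder measures the angle between a solution and the expanding
direction of the local crystal. The other tools are classical: the
Thouless formula~\cite{Th}, adapted norms for matrix products~\cite{RS},
and cutting and pasting of configurations. The coefficient $F_\nu$ and
the number $\rho_c$ are those found in~\cite{FGM}.

Section~\ref{sec:tools} expresses the energy through transfer matrices,
and Section~\ref{sec:log} extracts the logarithm.
Section~\ref{sec:crystal} proves exact periodicity.
Section~\ref{sec:sep}, which does not depend on it, proves macroscopic
phase separation. Section~\ref{sec:scope} states what remains open.

\section{Common setting and main results}\label{sec:setting}
On the ring $\Z/N\Z$ let $(T\phi)_x=-\frac12(\phi_{x+1}+\phi_{x-1})$.
A configuration $W\in\{0,1\}^{\Z/N\Z}$ is also regarded as a periodic
sequence on $\Z$. With $M$ electrons its energy is the sum of the lowest
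eigenvalues,
\[
 E_M(W)=\sum_{m=1}^M\lambda_m(T+UW).
\]
A \emph{ground state} minimizes $E_M$ among configurations with a given
number $K=\sum_xW_x$ of ions. A \emph{ground-state sequence} at
$(\nu,\rho)$ consists of ground states with $N\to\infty$, $M/N\to\nu$,
and $K/N\to\rho$, at fixed $U$. Cutting a bond, or changing $M$ or $K$ by
one, changes the energy by a bounded amount. By subadditivity, $E_M/N$
therefore has a limit $e(\nu,\rho)$ along such sequences, and $e$ is
convex.

Throughout, $0<\nu,\rho<1$ are fixed and $|U|$ is small. Constants
$c,C>0$ may depend on $\nu$ and $\rho$, but not on $U$, $N$, or the
configuration. Brackets $\langle\cdot\rangle$ denote the average over the
ring.

A \emph{wave} of density $\beta$ is a sequence
\begin{equation}\label{eq:wave}
 W_x=\one\{\fr(\nu x+\vartheta)<\beta\},\qquad\vartheta\in\mathbb R,
\end{equation}
where $\fr$ is the fractional part. For irrational $\nu$ we allow
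$\beta\in[0,1]$. For $\nu=p/q$ in lowest terms we allow
$\beta\in\{0,1/q,\dots,1\}$. On these sets put, respectively,
\[
 f_\nu(\beta)=\frac{\sin^2\pi\beta}{\pi^2},\qquad
 f_\nu(\beta)=\frac{\sin^2\pi\beta}{q^2\sin^2(\pi/q)},
\]
and let $F_\nu$ be the least concave majorant of $f_\nu$ on $[0,1]$.

The function $\sin^2(\pi\beta)/\beta$ is unimodal with maximum at
$\rho_c$, and $\sin^2\pi\beta$ is strictly concave on $(1/4,3/4)$. For
irrational $\nu$, it follows that $F_\nu=f_\nu$ on $[\rho_c,1-\rho_c]$
and that $F_\nu$ is affine on the two remaining intervals. For $\nu=p/q$,
let $j_0\in\{\lfloor q\rho_c\rfloor,\lceil q\rho_c\rceil\}$ be the largest
integer maximizing $\sin^2(\pi j/q)/j$. Then the corners of $F_\nu$ are
the points $j/q$ with $j_0\le j\le q-j_0$. In particular, every
$j/q\in[\rho_c,1-\rho_c]$ is a corner.

Fix a supporting line $S$ of $F_\nu$ at $\rho$. Let $\cP$ be the set of
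waves whose density satisfies $f_\nu(\beta)=S(\beta)$, and define
\[
 D_\ell(x)=\min_{W'\in\cP}\frac1\ell\sum_{y=x+1}^{x+\ell}|W_y-W'_y|.
\]
We call $\nu$ Diophantine if $\operatorname{dist}(n\nu,\Z)\ge cn^{-C}$
for all $n\ge1$. Almost every $\nu$ has this property.

\begin{theorem}[The logarithm and local order]\label{thm:log}
As $U\to0$,
\begin{equation}\label{eq:main}
 \boxed{e(\nu,\rho)=-\frac{\sin\pi\nu}{\pi}+U\nu\rho
 -\frac{F_\nu(\rho)}{2\pi\sin\pi\nu}\,U^2L+o(U^2L).}
\end{equation}
The error is $O(U^2)$ if $\nu$ is rational or Diophantine. For a
ground-state sequence put $D(\ell)=\limsup_N\langle D_\ell\rangle$.
If $\nu$ is rational, then
\[
 D(\ell)\le\frac{C}{\log(1/(\ell|U|))}\qquad(1\le\ell<1/|U|).
\]
If $\nu$ is irrational, then $D(\lfloor|U|^{-\gamma}\rfloor)\to0$ for
every $0<\gamma<1$.
\end{theorem}

Thus, when $F_\nu$ is affine near $\rho$, ground states are locally
mixtures of the waves at which that affine piece touches $f_\nu$.

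For the next theorem let $\nu=p/q$, let $\rho=j/q$ be a corner of
$F_\nu$, and choose $S$ to touch $f_\nu$ only at $\rho$. Then $\cP$
consists of the $q$ translates of
\[
 W^*_x=\one\{px\bmod q\in\{0,\dots,j-1\}\}.
\]
For $N=nq$, cut $W$ into consecutive words $w^1,\dots,w^n$ of length $q$.
A word is \emph{good} if it is a period of an element of $\cP$, and
\emph{bad} otherwise. Let $\mathcal N(W)$ be the number of $i\in\Z/n\Z$
for which $w^i$ is bad or $w^i\ne w^{i+1}$.

\begin{theorem}[Exact crystals]\label{thm:crystal}
In this setting there are $c,U_0>0$ such that, for $0<|U|<U_0$,
$N=nq\ge U^{-2}$, and $M=np$, every $W$ with $nj$ ions satisfies
\begin{equation}\label{eq:peierls}
 \boxed{E_M(W)-E_M(W^*)\ge c\,U^2L\;\mathcal N(W).}
\end{equation}
The ground states are therefore exactly the $q$ translates of $W^*$.
\end{theorem}

\begin{theorem}[Macroscopic phase separation]\label{thm:sep}
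Let $\nu$ be Diophantine, $0<\rho<\rho_c$, and $\eps>0$. There is $U_0>0$
such that the following holds for $0<|U|<U_0$ and every ground-state
sequence. The ring can be cut into $o(N)$ arcs so that all but $o(N)$
sites lie in arcs of two kinds:
\begin{enumerate}
\item arcs that contain no ion;
\item arcs made of intervals of length at most $2/|U|$, each of which has
ion density within $\eps$ of $\rho_c$.
\end{enumerate}
\end{theorem}

For $\eps<\rho_c-\rho$, both kinds cover a positive fraction of the ring,
so no periodic configuration is a ground state of the infinite chain.
The substitution $(W,U)\to(1-W,-U)$ gives the corresponding result for
$\rho>1-\rho_c$.

\section{Transfer matrices and the electronic energy}\label{sec:tools}
\subsection{A Thouless formula}
Let $k$ lie in a compact subset of $(0,\pi)$ and put $s=\sin k$. For a
real potential with $|v_x|\le|U|$, let
\[
 h_0=T+\cos k,\qquad h=h_0+v,
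\]
and let $\Omega(h)$ be the sum of the negative eigenvalues of $h$.

For $\omega\ge0$ define $\kappa$ by $\cos\kappa=\cos k-i\omega$, with
$\kappa=k$ at $\omega=0$, and put $\zeta=e^{i\kappa}$. Then
\begin{equation}\label{eq:kappa}
 \kappa=k+i\omega/s+O(\omega^2)\ \ (\omega\le1),\qquad
 1-|\zeta|\ge c\min\{\omega,1\},\qquad|\sin\kappa|\ge c(1+\omega).
\end{equation}
We use the matrices
\[
 A_x=\begin{pmatrix}\zeta^2(1-t_x)&-\zeta t_x\\ \zeta t_x&1+t_x\end{pmatrix},
 \qquad t_x=\frac{iv_x}{\sin\kappa},
\]
and write $A_I$ for their ordered product over an interval $I$. With
$\tau=|U|/(1+\omega)$ we have $|t_x|\le C\tau$ and
$|\re t_x|\le C|U|\omega$. Conjugation by
$\left(\begin{smallmatrix}\zeta&1\\1&\zeta\end{smallmatrix}\right)$ turns
$\zeta^{-1}A_x$ into
$\left(\begin{smallmatrix}2\cos\kappa+2v_x&-1\\1&0\end{smallmatrix}\right)$,
the usual transfer matrix of $h\phi=i\omega\phi$. Let $\Gamma(\omega)$ be
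the logarithm of the spectral radius of $A_N\cdots A_1$.

\begin{lemma}\label{lem:thouless}
Uniformly in $v$,
\[
 \Omega(h)-\Omega(h_0)=\frac k\pi\sum_xv_x
 -\frac1\pi\int_0^\infty\Bigl(\Gamma-\re\sum_xt_x\Bigr)\dd\omega+O(1/N).
\]
\end{lemma}
\begin{proof}
The eigenvalues of $h$ and $h_0$ give
\[
 \Omega(h)-\Omega(h_0)=\frac12\sum_xv_x-\frac1\pi\int_0^\infty
 \log\left|\frac{\det(h-i\omega)}{\det(h_0-i\omega)}\right|\dd\omega.
\]
Let $\xi$ be the larger eigenvalue of $\zeta^{-N}A_N\cdots A_1$. Then
$\det2(h-i\omega)=\xi+\xi^{-1}-2$, which has modulus
$|\zeta|^{-N}e^\Gamma|1-\xi^{-1}|^2$. For $v=0$ we have $\Gamma=0$.

Write $\xi=e^{Nz}$. Multiplying the Bloch solution by $e^{-zx}$ gives a
periodic eigenfunction of $e^{-zx}he^{zx}$ with eigenvalue $i\omega$. The
anti-Hermitian part of this operator has norm at most $\sinh\re z$. Hence
$|\xi|\ge e^{N\operatorname{arsinh}\omega}$, and
$\log|1-\xi^{-1}|$ contributes $O(1/N)$ to the integral. Finally,
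$i\dd\omega/\sin\kappa=\mathrm d\kappa$, so
$\int_0^\infty\re t_x\dd\omega=(\pi/2-k)v_x$.
\end{proof}

\subsection{An invariant disc}
\begin{lemma}\label{lem:disc}
Let $C_1$ be a sufficiently large constant and
$r_*=C_1|U|/(C_1|U|+\omega)$. For $\omega>0$ and $|r|\le r_*$, the vector
$A_x(r,1)$ is a multiple of $(r',1)$ with $|r'|<r_*$.
\end{lemma}
\begin{proof}
We have $r'=\zeta z'$, where, with $z=\zeta r$ and $t=t_x$,
\begin{equation}\label{eq:mobius}
 z'=\frac{z-t(1+z)}{1+t(1+z)},\qquad
 1-|z'|^2=\frac{1-|z|^2+2|1+z|^2\re t}{|1+t(1+z)|^2}.
\end{equation}
If $\omega\ge C_1|U|$, then $r_*\ge C_1|U|/(2\omega)$, so
$|r'|\le|\zeta|^2r_*+C\tau<r_*$ by \eqref{eq:kappa}. If
$\omega\le C_1|U|$, then $r_*\ge1/2$ and
\[
 |z'|^2\le r_*^2+C|U|(1-r_*^2+\omega)\le r_*^2+C\omega(C_1^{-1}+|U|).
\]
The factor $|\zeta|^2\le1-c\omega$ now gives $|r'|<r_*$.
\end{proof}

Since $A_x^{\mathsf T}=\diag(-1,1)A_x\diag(-1,1)$, the lemma applied to
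the reversed interval shows that $y_I=(A_I)_{21}/(A_I)_{22}$ satisfies
$|y_I|\le r_*$. If $\phi=(r,1)$ with $|r|\le r_*$, and $A_I\phi$ is a
multiple of $(r',1)$, then
\begin{equation}\label{eq:growth}
 \log\frac{|A_I\phi|}{|\phi|}=\log|(A_I)_{22}|+\log|1+y_Ir|
 +\frac12\log\frac{1+|r'|^2}{1+|r|^2}.
\end{equation}
The last two terms are $O(\mathfrak b)$, where
$\mathfrak b=-\log(1-r_*^2)$. This function depends only on
$\omega/|U|$, and
\begin{equation}\label{eq:boundary}
 \int_{\Lambda|U|}^\infty\mathfrak b\dd\omega\le\frac{C|U|}{1+\Lambda}
 \qquad(\Lambda\ge0).
\end{equation}
The M\"obius map of a full period has an attracting fixed point in the
disc. It represents the dominant eigenvector, and for this vector the
left side of \eqref{eq:growth} equals $\Gamma$.

\subsection{The pair formula}
Define the window averages
\[
 \overline W_\ell(x)=\frac1\ell\sum_{y=x+1}^{x+\ell}W_y,\qquad
 \widehat W_\ell(x)=\frac1\ell\sum_{y=x+1}^{x+\ell}W_ye^{-2iky}.
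\]
For $0<b\le1$ put $u(m)=e^{-2bm/s}/m$ and
$a_\ell=\frac12\ell^2[u(\ell+1)-2u(\ell)+u(\ell-1)]$ for $\ell\ge2$. Then
\begin{equation}\label{eq:weights}
 0\le a_\ell\le\frac{Ce^{-b\ell}}\ell,\qquad
 a_\ell\ge\frac c\ell\ \ (\ell\le1/b),\qquad
 \sum_\ell a_\ell=\log\frac1b+O(1).
\end{equation}

\begin{proposition}\label{prop:pair}
Let $v=UW$ on an interval $I$ containing $K_I$ ions, and extend $W$ by
zero. Put $G_I=\log|(A_I)_{22}|-\re\sum_It_x$. Then $|G_I|\le C|U|K_I$.
For $b=\Lambda|U|\le1$ with $\Lambda\ge C_1$,
\[
 \frac1\pi\int_b^\infty G_I\dd\omega=\frac{U^2}{2\pi s}\Bigl[
 \sum_\ell a_\ell\sum_x|\widehat W_\ell(x)|^2
 +\sum_{m\ge0}J_m\sum_xW_xW_{x+m}+O(K_I/\Lambda)\Bigr].
\]
The coefficients $J_m$ do not depend on $W$ or $I$, and
$|J_m|\le C/(1+m^2)$.
\end{proposition}
\begin{proof}
Start \eqref{eq:mobius} from $z=0$ at the left end of $I$. Then
$(A_I)_{22}=\prod_x(1+t_x(1+z_x))$ with $|z_x|\le r_*$, which proves the
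first claim.

For $\omega\ge b$ we have $z_{x+1}=\zeta^2(z_x-t_x)+O(\tau r_*)$, and hence
$z_x=-\sum_{y<x}\zeta^{2(x-y)}t_y+O(r_*^2)$. Therefore
\[
 G_I=\re\frac{U^2}{\sin^2\kappa}\Bigl[\frac{K_I}2
 +\sum_{y<x}\zeta^{2(x-y)}W_xW_y\Bigr]+O(K_I\tau r_*^2).
\]
The error integrates to $O(K_IU^2/\Lambda)$. For $\omega\le1$ and $m\ge1$,
\[
 \frac{\zeta^{2m}}{\sin^2\kappa}=\frac{e^{2ikm-2\omega m/s}}{s^2}
 +O\bigl((\omega+m\omega^2)e^{-c\omega m}\bigr),
\]
while the range $\omega\ge1$ contributes $O(e^{-cm})$ to the integral.
Thus
\[
 \frac1\pi\int_b^\infty\re\frac{\zeta^{2m}}{\sin^2\kappa}\dd\omega
 =\frac{u(m)\cos2km+O(m^{-2})}{2\pi s}.
\]
It remains to use $u(m)=\sum_\ell2\ell^{-2}(\ell-m)_+a_\ell$ together with
\[
 \sum_x|\widehat W_\ell(x)|^2=\frac{K_I}\ell
 +\frac2{\ell^2}\sum_{m\ge1}(\ell-m)_+\cos(2km)\sum_xW_xW_{x+m}.
\]
The bounded sum $\sum_\ell a_\ell/\ell$ is absorbed in $J_0$.
\end{proof}

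\section{The logarithm and local order}\label{sec:log}
In this section $k=\pi\nu$. For rational $\nu$ put $\epsilon_\ell=1/\ell$.
For irrational $\nu$ let $\epsilon_\ell$ be the discrepancy of
$\{\nu,2\nu,\dots,\ell\nu\}$ modulo one, taken over all arcs. Then
$\epsilon_\ell\to0$, and $\epsilon_\ell\le C\ell^{-c}$ if $\nu$ is
Diophantine. By Koksma's inequality, averages of a function of bounded
variation along such an orbit differ from its integral by
$O(\epsilon_\ell)$; see~\cite[Chapter~2]{KN} for these facts. In all cases
a wave of density $\beta$ satisfies
\begin{equation}\label{eq:wave-values}
 \overline W_\ell=\beta+O(\epsilon_\ell),\qquad
 |\widehat W_\ell|^2=f_\nu(\beta)+O(\epsilon_\ell).
\end{equation}
Define the local deficit
$\delta_\ell(x)=S(\overline W_\ell(x))-|\widehat W_\ell(x)|^2$.

\begin{lemma}[Optimality of waves]\label{lem:bathtub}
\textup{(a)} Let $\nu=p/q$. For a word $w$ of length $q$ let
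$\overline w$ be its density and
$\widehat w=q^{-1}\sum_{x=1}^qw_xe^{-2ikx}$. Then
$|\widehat w|^2\le f_\nu(\overline w)$, with equality only for waves.
Moreover $\delta_\ell\ge cD_\ell-C/\ell$.

\textup{(b)} Let $\nu$ be irrational. Then
$|\widehat W_\ell|\le\pi^{-1}\sin(\pi\overline W_\ell)+C\epsilon_\ell$.
For every $\eps>0$ there is $c_\eps>0$ such that, for all large $\ell$,
$D_\ell(x)\ge\eps$ implies $\delta_\ell(x)\ge c_\eps$.
\end{lemma}
\begin{proof}
(a) A set of $j$ distinct $q$th roots of unity has the largest sum in a
given direction only if its elements are consecutive. This proves the
first assertion.

Distinct elements of $\cP$ have distinct values of $\widehat w$. Indeed,
for equal densities the arguments differ. For different densities the
moduli differ unless $S$ is constant. In that case the densities are
$(q\pm1)/(2q)$ and the arguments interlace. For a window made of $n$
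words $w^i$,
\[
 \delta_{nq}=\frac1n\sum_i\bigl(S(\overline w^i)-|\widehat w^i|^2\bigr)
 +\frac1{2n^2}\sum_{i,i'}|\widehat w^i-\widehat w^{i'}|^2 .
\]
The right side is at least a constant times the fraction of words that
differ from the most frequent element of $\cP$. Incomplete words at the
ends of a general window cost $O(1/\ell)$.

(b) Put $\beta=\overline W_\ell$ and choose $\vartheta$ with
$|\widehat W_\ell|=\ell^{-1}\sum_yW_y\cos(2ky+\vartheta)$. Let
$W'_y=\one\{\cos(2ky+\vartheta)>\cos\pi\beta\}$. Up to at most one site,
this is a wave of density $\beta$. Koksma's inequality gives
\[
 \frac{\sin\pi\beta}\pi-|\widehat W_\ell|
 =\frac1\ell\sum_y|W_y-W'_y|\,|\cos(2ky+\vartheta)-\cos\pi\beta|
 +O(\epsilon_\ell),
\]
which proves the bound. If $\delta_\ell$ is small and $\ell$ is large,
then both $S(\beta)-f_\nu(\beta)$ and the right side are small. The first
fact puts $\beta$ near a contact point of $S$. By equidistribution, the
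second puts $W$ near $W'$ in the mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $v=UW$. The eigenvalues of $h$ lie within $|U|$ of those of $h_0$.
Hence the $M$ lowest eigenvalues and the negative eigenvalues differ by
$O(N|U|)+o(N)$ terms, each of size $O(|U|)+o(1)$.

Apply Lemma~\ref{lem:thouless}, equations
\eqref{eq:growth}--\eqref{eq:boundary}, and Proposition~\ref{prop:pair}
with $\Lambda=C_1$. The range $\omega\le b$ contributes $O(NU^2)$.
Replacing the extension by zero with the periodic extension causes an
error independent of $N$. Since
$\langle S(\overline W_\ell)\rangle\to F_\nu(\rho)$, we obtain, uniformly
in $W$,
\[
 \frac{E_M(W)}N=-\frac s\pi+U\nu\rho-\frac{U^2}{2\pi s}
 \Bigl[F_\nu(\rho)L-\sum_\ell a_\ell\langle\delta_\ell\rangle+O(1)\Bigr]
 +o_N(1).
\]
By Lemma~\ref{lem:bathtub}, $\delta_\ell\ge-C\epsilon_\ell$. Conversely,
place at most two waves from $\cP$ on macroscopic arcs, in proportions
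that give density $\rho$. By \eqref{eq:wave-values}, this trial state has
$\limsup_N\langle\delta_\ell\rangle\le C\epsilon_\ell$. The sum
$\sum_\ell a_\ell\epsilon_\ell$ is $o(L)$, and it is $O(1)$ for rational or
Diophantine $\nu$. This proves \eqref{eq:main}.

For ground states, the same bounds and Lemma~\ref{lem:bathtub} show that
$\limsup_N\sum_{\ell\le1/b}\langle D_\ell\rangle/\ell$ is $O(1)$ in the
rational case and $o(L)$ in the irrational case. The sequence
$\ell\langle D_\ell\rangle$ is superadditive, so
$\langle D_{\ell'}\rangle\ge\frac12\langle D_\ell\rangle$ for
$\ell'\ge\ell$. Both statements about $D(\ell)$ follow.
\end{proof}

\section{A coercive deterministic comparison}\label{sec:crystal}
We now prove Theorem~\ref{thm:crystal}. Take $k=\pi p/q$ and
$v=U(W-\rho)$, so that $\sum_xv_x=0$. For a word $w$ let
$B_w=A_q\cdots A_1$, and put
\[
 \sigma_w=\sum_{x=1}^qt_x=\frac{iqU(\overline w-\rho)}{\sin\kappa},\qquad
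 z_w=-\frac{iqU}se^{ik}\widehat w,\qquad d=\min\{1,\omega+|U|\}.
\]
Expansion of the product gives
\begin{equation}\label{eq:cell}
 B_w=\begin{pmatrix}\zeta^{2q}&0\\0&1\end{pmatrix}
 +\sum_{x=1}^qt_x\begin{pmatrix}-\zeta^{2q}&-\zeta^{2q-2x+1}\\
 \zeta^{2x-1}&1\end{pmatrix}+O(\tau^2).
\end{equation}
Since $e^{2iqk}=1$, the off-diagonal entries are $z_w+O(|U|d)$ and
$\overline{z_w}+O(|U|d)$ for $\omega\le1$.

\subsection{The comparison dispersion}
\begin{lemma}\label{lem:norm}
For every word $w$ and every $\omega>0$,
\[
 \log\|B_w\|=\re\sigma_w+\one_{\{\omega\le1\}}\frac qs
 \Bigl(\sqrt{\omega^2+U^2|\widehat w|^2}-\omega\Bigr)+O(\tau^2).
\]
\end{lemma}
\begin{proof}
The largest eigenvalue of $Q=B_w^*B_w$ is
$Q_{22}+(y^2+|Q_{12}|^2)^{1/2}-y$, where $y=(Q_{22}-Q_{11})/2$. By
\eqref{eq:cell}, $Q_{22}=1+2\re\sigma_w+O(\tau^2)$. For $\omega\ge1$ we
have $y\ge c$ and $Q_{12}=O(\tau)$, which suffices. For $\omega\le1$,
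\[
 y=2q\omega/s+O(\omega^2+U^2),\qquad Q_{12}=2z_w+O(|U|d).
\]
If $\omega\le|U|$, both errors are $O(U^2)$. If $\omega\ge|U|$, then
$y\ge c\omega$. The derivatives of $(y^2+|Q_{12}|^2)^{1/2}-y$ with respect
to $y$ and $|Q_{12}|$ are then $O(U^2/\omega^2)$ and $O(|U|/\omega)$, so
the errors again contribute $O(U^2)$.
\end{proof}

Write $\angle(\phi,\phi')=|\phi\wedge\phi'|/(|\phi||\phi'|)$ for the
distance on the projective line.

\begin{lemma}\label{lem:floquet}
Let $w$ be good and $\omega\ge0$. Then $B_w$ has unit eigenvectors
$e_w,e'_w$ with $|\langle e_w,e'_w\rangle|\le C\tau$. The ratio $\chi$ of
the eigenvalue of $e'_w$ to that of $e_w$ satisfies
\[
 1-|\chi|\ge cd,\qquad|1-\chi|\le Cd.
\]
There is $\omega_0>0$ such that $\angle(e_w,e_{w'})\ge c|U|/\omega$ for
distinct good words and $|U|\le\omega\le\omega_0$.
\end{lemma}
\begin{proof}
Here $\sigma_w=0$ and $\widehat w\ne0$. For $\omega\ge\omega_0$ the claims
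follow from $B_w=\diag(\zeta^{2q},1)+O(\tau)$.

For $\omega\le\omega_0$ put
$g=(1-\zeta^{2q})/2=q\omega/s+O(\omega^2)$. With the convention
$g/|g|=1$ at $\omega=0$,
\[
 B_w=1-g+\frac g{|g|}\bigl[H_w+O(|U|d)\bigr],\qquad
 H_w=\begin{pmatrix}-|g|&z_w\\ \overline{z_w}&|g|\end{pmatrix}.
\]
The Hermitian matrix $H_w$ has eigenvalues $\pm\mathsf E$, where
$\mathsf E=(|g|^2+|z_w|^2)^{1/2}$ is comparable to $d$. Hence the
eigenvectors of $B_w$ lie within $O(|U|)$ of those of $H_w$, and
$\chi=1-2\mathsf E(1+O(d))$.

The upper eigenvector of $H_w$ is $(z_w/(\mathsf E+|g|),1)$. The numbers
$z_w$ of distinct good words have equal moduli and differ by at least
$c|U|$. The resulting angle $c|U|/d$ dominates the error $O(|U|)$ if
$\omega_0$ is small.
\end{proof}

Good words are cyclic shifts of each other. The logarithm $\gamma$ of the
spectral radius of $B_w$ is therefore the same for all of them.

\subsection{Completion of the square}
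\begin{proposition}[Coercive comparison]\label{prop:square}
For a good word $w$, every $m\ge1$, and every $\phi\ne0$,
\begin{equation}\label{eq:square}
 \boxed{\log\frac{|B_w^m\phi|}{|\phi|}\le m\gamma
 -cd\sum_{i=0}^{m-1}\angle(B_w^i\phi,e_w)^2+C\tau^2.}
\end{equation}
The error term does not depend on $m$.
\end{proposition}
\begin{proof}
Let $|\cdot|_w$ be the norm in which $e_w,e'_w$ are orthonormal. By
Lemma~\ref{lem:floquet}, $\Phi(\phi)=\log(|\phi|/|\phi|_w)$ has Lipschitz
constant $C\tau$ on the projective line. The distance $\angle_w$ defined
by the new norm is comparable to $\angle$.

Write $\phi=\phi_1e_w+\phi_2e'_w$ with $|\phi|_w=1$, and put
$\mathcal G=m\gamma-\log|B_w^m\phi|_w$. Then
\[
 e^{-2\mathcal G}=1-(1-|\chi|^{2m})|\phi_2|^2,
 \qquad\text{so}\qquad 2\mathcal G\ge(1-|\chi|^{2m})|\phi_2|^2.
\]
Applying this to each single step and adding gives
$\mathcal G\ge cd\sum_i\angle(B_w^i\phi,e_w)^2$.

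Next, $e^{-\mathcal G}\ge|\phi_1|$, and
$|1-\chi^m|\le C(1-|\chi|^m)$ by Lemma~\ref{lem:floquet}. Thus
\[
 \angle_w(B_w^m\phi,\phi)^2=|1-\chi^m|^2|\phi_1\phi_2|^2e^{2\mathcal G}
 \le|1-\chi^m|^2|\phi_2|^2\le C\mathcal G.
\]
The left side of \eqref{eq:square} equals
$m\gamma-\mathcal G+\Phi(B_w^m\phi)-\Phi(\phi)$. It is therefore at most
\[
 m\gamma-\mathcal G+C\tau\sqrt{\mathcal G}
 \le m\gamma-\tfrac12\mathcal G+C'\tau^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
Let $h^*$ correspond to $W^*$. By Lemma~\ref{lem:floquet} at $\omega=0$,
zero lies in a gap of the periodic operator on $\Z$. The number of
negative eigenvalues of $h^*$ on the ring is then a multiple of $n$. It
differs from $M=np$ by at most $C(N|U|+1)<n$, so it equals $M$. For any
$W$ we have $\sum_{m\le M}\lambda_m(h)\ge\Omega(h)$. Hence
Lemma~\ref{lem:thouless} gives
\begin{equation}\label{eq:start}
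 E_M(W)-E_M(W^*)\ge\frac1\pi\int_0^\infty(n\gamma-\Gamma)\dd\omega-CU^2,
\end{equation}
where we used $1/N\le U^2$.

We may assume $\mathcal N=\mathcal N(W)\ge1$. Let $n_b$ be the number of
bad words. Let $n_w$ be the number of \emph{walls}, that is, of adjacent
pairs of distinct good words. Then $\mathcal N\le2n_b+n_w$.

Let $\phi^1$ be the dominant eigenvector of the full product and
$\phi^{i+1}=B_{w^i}\phi^i$, so that
$\Gamma=\sum_i\log(|\phi^{i+1}|/|\phi^i|)$. Apply \eqref{eq:square} to each
maximal run of equal good words; there are at most $\mathcal N$ runs. For
$\omega\le\omega_0$, the matrix $B_{w^i}$ and its inverse are bounded, and
$B_{w^i}$ fixes the direction $e_{w^i}$. So at a wall, for
$|U|\le\omega\le\omega_0$,
\[
 \angle(\phi^i,e_{w^i})^2+\angle(\phi^{i+1},e_{w^{i+1}})^2
 \ge c\,\angle(e_{w^i},e_{w^{i+1}})^2\ge cU^2/\omega^2.
\]
Each word belongs to at most two walls. After integration in $\omega$,
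the remainders in \eqref{eq:square} therefore add up to at least
$cU^2Ln_w$.

For a bad word we use Lemma~\ref{lem:norm}. The same lemma and
\eqref{eq:square} with $m=1$ give
\[
 \gamma\ge\one_{\{\omega\le1\}}\frac qs
 \Bigl(\sqrt{\omega^2+U^2S(\rho)}-\omega\Bigr)-C\tau^2.
\]
Both $W$ and the good words have density $\rho$. Consequently
$\sum_{\rm bad}\sigma_w=0$ and
$\sum_{\rm bad}S(\rho)=\sum_{\rm bad}S(\overline w)$. Since
\[
 \int_0^1\Bigl(\sqrt{\omega^2+U^2y}-\omega\Bigr)\dd\omega
 =\tfrac12yU^2L+O(U^2)\quad(0\le y\le1),\qquad
 \int_0^\infty\tau^2\dd\omega=U^2,
\]
we arrive at
\[
 \int_0^\infty(n\gamma-\Gamma)\dd\omega\ge\frac{qU^2L}{2s}
 \sum_{\rm bad}\bigl(S(\overline w)-|\widehat w|^2\bigr)
 +cU^2Ln_w-CU^2\mathcal N.
\]
By Lemma~\ref{lem:bathtub}(a), every term of the sum is at least $c$.
Insert this into \eqref{eq:start}. For large $L$ we obtain
\eqref{eq:peierls}.
\end{proof}

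\section{Macroscopic phase separation}\label{sec:sep}
Let $\nu$ be Diophantine and $0<\rho<\rho_c$, and write $f=f_\nu$. Then
$S(\beta)=\theta\beta$ with $\theta=f(\rho_c)/\rho_c$. We take $U>0$. For
$U<0$ one uses $|U|$ in all scales and changes the signs of $V$ and
$\psi$ in \eqref{eq:ode}. This only reverses the sense of rotation in
\eqref{eq:pure} and the sign of the shift in $k^*$ below.

\subsection{A normalized local energy}
Choose a supporting plane of $e$ at $(\nu,\rho)$, with slopes $\mu$ and
$\mu'$. The eigenvalues of $T+UW$ lie within $U$ of those of $T$, so
$|\mu+\cos\pi\nu|\le U$. Define $k=\pi\nu+O(U)$ by $\mu=-\cos k$, and take
$v=UW$. Then $\Omega(h)=\min_M(E_M(W)-\mu M)$. By
Lemma~\ref{lem:thouless}, there are $\alpha_0,\alpha_1$, independent of $N$
and $W$, such that
\[
 \cE(W):=\alpha_0N+\alpha_1K
 -\frac1\pi\int_0^\infty\Bigl(\Gamma-\re\sum_xt_x\Bigr)\dd\omega
\]
differs by $O(1)$ from
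$\Omega(h)-\mu'K-N(e(\nu,\rho)-\mu\nu-\mu'\rho)$. Repeating a
configuration $n$ times multiplies $\cE$ by $n$. The supporting property
thus gives
\begin{equation}\label{eq:positive}
 \cE(W)\ge0\ \text{ for every periodic }W,\qquad
 \cE(W)=o(N)\ \text{ along ground-state sequences}.
\end{equation}
The empty configuration shows that $\alpha_0\ge0$.

For an interval $I$, let $\phi=(r,1)$ represent the dominant solution of
$W$ at the left end of $I$, and put
\[
 g_I=\log\frac{|A_I\phi|}{|\phi|}-\re\sum_It_x,\qquad
 \cE_W(I)=\alpha_0|I|+\alpha_1K_I-\frac1\pi\int_0^\infty g_I\dd\omega.
\]
This is additive in $I$ and equals $\cE(W)$ on a period. By
\eqref{eq:growth}, $g_I=G_I+O(\mathfrak b)$. In the following formulas $W$
is restricted to $I$ and extended by zero. Proposition~\ref{prop:pair}
gives
\begin{equation}\label{eq:local}
\begin{split}
 \cE_W(I)={}&\alpha_0|I|+\frac{U^2}{2\pi s}\Bigl[P_\Lambda K_I
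 +\sum_\ell a_\ell\sum_x\delta_\ell(x)
 -\sum_mJ_m\sum_xW_xW_{x+m}\Bigr]\\
 &-\frac U\pi\int_0^\Lambda g_I(U\eta)\dd\eta
 +O\Bigl(\frac{U+U^2K_I}\Lambda\Bigr),
\end{split}
\end{equation}
where $P_\Lambda=2\pi s\alpha_1/U^2-\theta\sum_\ell a_\ell$. For
$\Lambda=C_1$ this implies
\begin{equation}\label{eq:rough}
 \cE_W(I)=\alpha_0|I|+\frac{U^2}{2\pi s}\Bigl[P_{C_1}K_I
 +\sum_\ell a_\ell\sum_x\delta_\ell(x)+O(K_I)\Bigr]+O(U).
\end{equation}
Replacing $\pi\nu$ by $k$ changes $|\widehat W_\ell|$ by $O(\ell U)$. Put
$\epsilon'_\ell=\epsilon_\ell+\ell U$. Lemma~\ref{lem:bathtub}(b) and
$|\widehat W_\ell|\le\overline W_\ell$ give
\begin{equation}\label{eq:deficit}
 \delta_\ell\ge-C\epsilon'_\ell\,\overline W_\ell,\qquad
 \sum_{\ell>\ell_1}a_\ell\epsilon'_\ell\le C(\ell_1^{-c}+\Lambda^{-1}).
\end{equation}
This is where we use the Diophantine condition.

As a trial state we take the periodic sequence
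\[
 W^*_x=\one\{\fr(k^*x/\pi)<\rho_c\},\qquad
 k^*\in\pi\mathbb Q,\quad|k^*-k+U\rho_c/s|\le U^2.
\]
On a window of length $\ell$ it differs from a wave of density $\rho_c$
at a fraction $O(\epsilon'_\ell)$ of the sites. Its density is therefore
$\rho_c+o(1)$, and its deficits satisfy
$|\delta_\ell|\le C\epsilon'_\ell$.

Put $\bar\alpha=2\pi s\alpha_0/U^2\ge0$. Apply \eqref{eq:positive} and
\eqref{eq:rough} to ground states and to long pieces of $W^*$. This gives,
respectively,
\[
 \bar\alpha+\rho P_{C_1}\le C,\qquad
 \bar\alpha+(\rho_c+o(1))P_{C_1}\ge-C.
\]
Since $0<\rho<\rho_c$, we conclude that $\alpha_0=O(U^2)$ and that
$P_\Lambda$ is bounded for each fixed $\Lambda$.

\subsection{The square on the second scale}
Put $X=Ux/s$ and $\omega=U\eta$. Along any sequence of configurations
with $U\to0$, we may extract weak limits $V$ and $\psi$ of $W_x$ and
$W_xe^{-ik(2x-1)}$, viewed as step functions of $X$. By
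Lemma~\ref{lem:bathtub}(b) and the concavity of the sine,
\begin{equation}\label{eq:weak}
 |\psi|^2\le f(V)\le\theta V.
\end{equation}
For fixed $\eta>0$, the matrices
$\diag(e^{-2ikx},1)A_x\diag(e^{2ik(x-1)},1)$ are $1+O(U)$. The
corresponding solutions are thus uniformly Lipschitz on compact sets.
Passing to the limit in their integral equation, we find that they
converge locally uniformly to solutions of
\begin{equation}\label{eq:ode}
 \phi'=\bigl(H-\eta+iV\diag(-1,1)\bigr)\phi,\qquad
 H=\begin{pmatrix}-\eta&-i\psi\\ i\overline\psi&\eta\end{pmatrix}.
\end{equation}
With $\mathsf E=(\eta^2+|\psi|^2)^{1/2}$ we have $H^2=\mathsf E^2$, so the
square can be completed exactly:
\begin{equation}\label{eq:square2}
 \boxed{\frac{\mathrm d}{\mathrm dX}\log|\phi|
 =\mathsf E-\eta-\frac{|(H-\mathsf E)\phi|^2}{2\mathsf E|\phi|^2}.}
\end{equation}

We call $(V,\psi)$ \emph{pure} if it is
\begin{equation}\label{eq:pure}
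 (0,0)\quad\text{(dilute)}\qquad\text{or}\qquad
 \bigl(\rho_c,\sqrt{f(\rho_c)}\,e^{i\vartheta-2i\rho_cX}\bigr)
 \quad\text{(ordered)}.
\end{equation}
All limits of translates of $W^*$ are pure and ordered. For a pure pair,
multiplication of $\phi$ by $\diag(e^{iVX},e^{-iVX})$ turns
\eqref{eq:ode} into an equation with a constant Hermitian matrix. The
ratio $r=\phi_1/\phi_2$ of its lower eigenvector lies outside the closed
unit disc. So if $(V,\psi)$ is pure on a left half-line and $|r|\le1$
there, then
\begin{equation}\label{eq:locked}
 r=-\frac{i\psi}{\mathsf E+\eta},
\end{equation}
and the remainder in \eqref{eq:square2} vanishes. By
Lemma~\ref{lem:disc}, this applies to the limits of dominant solutions.

A \emph{block} is an interval of $\lceil s/U\rceil$ sites. An interval is
\emph{$\delta$-pure} if, with the origin at its left end, the primitives
of its two step functions are uniformly within $\delta$ of those of a
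pure pair.

\begin{lemma}[Cost of an impure interval]\label{lem:impure}
Fix $R\in\mathbb N$ and $\delta>0$. Uniformly over periodic $W$ and
intervals $I$ of $R$ blocks, $\cE_W(I)\ge-o(U)$ as $U\to0$. There is
$c(R,\delta)>0$ such that, for small $U$, $\cE_W(I)\ge c(R,\delta)U$
whenever $I$ is not $\delta$-pure.
\end{lemma}
\begin{proof}
Consider a sequence with $U\to0$ and $\limsup\cE_W(I)/U\le0$, having weak
limits $V,\psi$ on $[0,R]$, extended by zero. It suffices to show that
$\cE_W(I)/U\to0$ and that $(V,\psi)$ is pure.

\emph{Step 1: only two densities occur.} By \eqref{eq:rough} with
$\Lambda=C_1$, we have $U\sum_\ell a_\ell\sum_x\delta_\ell\le C$. Let
$V_y,\psi_y$ be the running averages over length $y$. Fatou's lemma,
\eqref{eq:weights}, and \eqref{eq:deficit} give
\[
 \int_0^c\frac{\mathrm dy}y\int\bigl(\theta V_y-|\psi_y|^2\bigr)\dd X<\infty.
\]
The inner integral is nonnegative and tends to
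$\int(\theta V-|\psi|^2)\dd X$ as $y\to0$. This limit must vanish. By
\eqref{eq:weak}, $V\in\{0,\rho_c\}$ and $|\psi|^2=\theta V$ almost
everywhere. Let $R_1$ be the measure of $\{V=\rho_c\}$.

\emph{Step 2: short-range terms.} For fixed $\ell$, weak lower
semicontinuity of the $L^2$ norm and Step~1 give
$\limsup U\sum_x\delta_\ell(x)\le0$. Take $\ell$ large and use
Lemma~\ref{lem:bathtub}(b). All but a small fraction of the windows are
then close in the mean to the empty sequence or to a wave of density
$\rho_c$. Hence, for each $m\ge0$,
\begin{equation}\label{eq:correlations}
 \frac Us\sum_xW_xW_{x+m}\longrightarrow R_1C_*(m),
\end{equation}
where $C_*(m)$ is the mean of $W_xW_{x+m}$ in such a wave.

By \eqref{eq:positive} and averaging over translations, there is an
interval $I^*$ with $|I^*|=|I|$ and $\cE_{W^*}(I^*)\ge0$. It satisfies
\eqref{eq:correlations} with $R$ in place of $R_1$. We insert
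\eqref{eq:local} into
\[
 \cE_W(I)-\frac{R_1}R\,\cE_{W^*}(I^*).
\]
The terms with $\alpha_0$ leave a nonnegative amount. The terms with
$P_\Lambda$, with $J_m$, and with $\ell\le\ell_1$ cancel up to $o(U)$, by
\eqref{eq:correlations} and the summability of $J_m$. The terms with
$\ell>\ell_1$ are at least $-CU(\ell_1^{-c}+\Lambda^{-1})$ by
\eqref{eq:deficit}. For $I^*$ we use here that
$|\delta_\ell|\le C\epsilon'_\ell$, except on the $2\ell$ windows that meet
its ends.

\emph{Step 3: low frequencies.} Let $\mathbb T_\eta$ be the propagator of
\eqref{eq:ode} over $[0,R]$. By \eqref{eq:square2} and Step~1,
\[
 \mathcal R_\eta:=R_1\Bigl(\sqrt{\eta^2+f(\rho_c)}-\eta\Bigr)
 -\log\|\mathbb T_\eta\|\ge0.
\]
We have $\limsup g_I(U\eta)\le\log\|\mathbb T_\eta\|$, whereas
\eqref{eq:locked} gives
$g_{I^*}(U\eta)\to R(\sqrt{\eta^2+f(\rho_c)}-\eta)$. Both functions are
bounded by $C(1+\mathfrak b)$. Apply Fatou's lemma on $[0,\Lambda]$, and
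then let $\ell_1\to\infty$ and $\Lambda\to\infty$. Since
$\cE_{W^*}(I^*)\ge0$, we get
\[
 \liminf\frac{\cE_W(I)}U\ge\frac1\pi\int_0^\infty\mathcal R_\eta\dd\eta\ge0.
\]
Thus $\cE_W(I)/U\to0$, and $\mathcal R_\eta=0$ for some $\eta>0$. For a
solution attaining the norm of $\mathbb T_\eta$, the remainder in
\eqref{eq:square2} vanishes almost everywhere. Its ratio $r$ therefore
satisfies \eqref{eq:locked} and $r'=-2iVr$. In particular $|\psi|$ is
constant, and $(V,\psi)$ is pure.
\end{proof}

The error $o(U)$ must not be summed over a long domain. We avoid this by
closing the domain into a ring.

\begin{lemma}[Closing a domain]\label{lem:close}
For every $\eps'>0$ there are $R$ and arbitrarily small $\delta>0$ with the
following property for small $U$. Suppose that the $R$ blocks preceding
$I$ and the last $R$ blocks of $I$ form two $\delta$-pure intervals of the
same type. Then $\cE_W(I)\ge-\eps'U$, whatever the length of $I$.
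\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $R\to\infty$, $\delta\to0$, and
$U\to0$. Seen from the left and right ends of $I$, a subsequence
converges on the left half-line to pure pairs $(V,\psi_1)$ and
$(V,\psi_2)$. Since $\nu$ is irrational, we can choose integers $m\ge0$
with $mU\to0$ and $e^{2ikm}\psi_2(0)\to\psi_1(0)$.

Let $\widetilde W$ have as its period the word $W|_I$ followed by $m$
empty sites. Let $r$ and $\widetilde r$ be the ratios of the dominant
solutions of $W$ and $\widetilde W$ at the left end of $I$. Let $r'$ and
$\widetilde r\,'$ be their ratios at the right end. Then
$\widetilde r=\zeta^{2m}\widetilde r\,'$, and \eqref{eq:growth} gives
\[
 \cE_W(I)=\cE(\widetilde W)-\alpha_0m-\frac1\pi\int_0^\infty\left[
 \log\left|\frac{1+y_Ir}{1+y_I\widetilde r}\right|
 +\frac12\log\frac{1+|r'|^2}{1+|r|^2}\right]\dd\omega.
\]
Fix $\eta>0$. By \eqref{eq:locked},
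$r\to-i\psi_1(0)/(\mathsf E+\eta)$, while $r'$ and $\widetilde r\,'$ tend to
$-i\psi_2(0)/(\mathsf E+\eta)$. Hence $\widetilde r-r\to0$ and
$|r'|-|r|\to0$. The bracket tends to zero and is $O(\mathfrak b)$, so the
integral is $o(U)$. Since $\alpha_0m=o(U)$ and
$\cE(\widetilde W)\ge0$, we have a contradiction.
\end{proof}

\subsection{Counting interfaces}
\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix a small $\delta_0<\eps/3$, and let $c_0=c(2,\delta_0)$ be as in
Lemma~\ref{lem:impure}. Take $R$ and $\delta<\delta_0$ from
Lemma~\ref{lem:close} with $\eps'=c_0/4$, and let $U$ be small.

Cut the ring of a ground state into blocks. One shorter interval may be
left over; it contributes $O(1)$ to $\cE(W)$. Choose a maximal disjoint
family of pairs of adjacent blocks that are not $\delta_0$-pure, and let
$Z$ be their number. Each of these pairs has energy at least $c_0U$. The
other blocks form at most $Z+1$ \emph{stretches}, within which all
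adjacent pairs are $\delta_0$-pure. In a stretch of two or more blocks,
the block densities are therefore all within $3\delta_0$ of $0$, or all
within $3\delta_0$ of $\rho_c$. We call the stretch dilute or ordered
accordingly.

Every stretch has energy at least $-c_0U/2$. To see this, divide it into
intervals of $R$ blocks and fewer than $R$ remaining blocks. The
remaining blocks contribute at least $-o(U)$, and so does the first
$\delta$-pure interval, if there is one. The part from the end of the
first $\delta$-pure interval to the end of the last contributes at least
$-c_0U/4$, by Lemma~\ref{lem:close}. All other intervals have positive
energy, by Lemma~\ref{lem:impure}. Consequently
\[
 \cE(W)\ge\tfrac12c_0UZ-O(1),
\]
and \eqref{eq:positive} gives $Z=o(N)$.

It remains to remove the ions from the dilute stretches. In such a
stretch $I$ we have $\overline W_\ell\le C\sqrt{\delta_0}$ for
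$\sqrt{\delta_0}/U\le\ell\le1/(C_1U)$. For these $\ell$,
\[
 \delta_\ell\ge\theta\overline W_\ell-\overline W_\ell^{\,2}
 \ge\tfrac12\theta\overline W_\ell.
\]
For the other $\ell$ we use \eqref{eq:deficit}. Since
$\sum_x\overline W_\ell(x)=K_I$, equation \eqref{eq:rough} yields
\[
 \cE_W(I)\ge\bigl(c\log(1/\delta_0)-C\bigr)U^2K_I-CU\ge U^2K_I-CU,
\]
provided $\delta_0$ was chosen small. Summing over all stretches and using
$Z=o(N)$ and $\cE(W)=o(N)$, we find that the dilute stretches contain
$o(N)$ ions in total. Cutting them at these ions produces $o(N)$ empty
arcs. The ordered stretches are arcs of the second kind, and the
remaining sites number $o(N)$.
\end{proof}

\section{Comparison with the perturbative predictions}\label{sec:scope}
\subsection{The weak-coupling phase diagram}
Table~\ref{tab} matches the predictions of~\cite{FF,FGM} with the results
above. All of them hold for both signs of $U$.

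\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Densities & Prediction & Status here\\
\midrule
all $\nu,\rho$ & coefficient $F_\nu(\rho)$ of $U^2L$ & Theorem~\ref{thm:log}\\
$\nu=p/q$, $\rho$ a corner & crystal of period $q$ & exact, Theorem~\ref{thm:crystal}\\
$\nu=p/q$, other $\rho$ & mixture of waves & on lengths $\ll1/|U|$, Theorem~\ref{thm:log}\\
$\nu$ Diophantine, $\rho<\rho_c$ & mixture with the empty chain & macroscopic, Theorem~\ref{thm:sep}\\
\bottomrule
\end{tabular}
\caption{Weak-coupling ground states of the Falicov--Kimball chain.}
\label{tab}
\end{table}

In the neutral case $\nu=\rho=p/q$, the wave \eqref{eq:wave} is the most
homogeneous configuration, which is the ground state at strong attractive
coupling~\cite{Lem}. By Theorem~\ref{thm:crystal}, it is also the ground
state at weak coupling whenever $\rho$ is a corner. If
$f_\nu(\rho)<F_\nu(\rho)$, as happens for every $p/q<1/4$, then by
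Theorem~\ref{thm:log} it is not. At these densities the ground state must
change as a function of $U$, as anticipated in~\cite{FGM}.

\subsection{Scope}
The threshold $U_0$ depends on the densities, and we do not claim that it
is uniform in $q$. For rational $\nu$ and a density $\rho$ that is not a
corner, we do not decide whether the domains are macroscopic or of length
comparable to $1/|U|$. The obstruction is the choice of $m$ in
Lemma~\ref{lem:close}, where only finitely many phases would be
available. This case includes the marginal point $q=4$, $\rho=1/4$, at
which $f_\nu=F_\nu$ without a corner. For irrational $\nu$, the ordered
phase is identified as a wave only up to a small fraction of sites, and
we do not prove that it is exactly quasiperiodic.

\end{document}
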